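\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\left\langle #1\right\rangle}
\newcommand{\Pz}{\mathrm{P}_0}
\newcommand{\Po}{\mathrm{P}_1}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Linearized Boltzmann equation]{A Short Proof of the Pointwise Estimate for the Linearized Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Wang and Wu proved pointwise space-time bounds for the linearized Boltzmann equation with angular cutoff, for data with compact support in space and an exponential weight in velocity. We give a short proof of their theorem, starting from the coercivity of the collision operator and Grad's formula for its kernel. The proof needs no spectral theory of the Boltzmann operator, no singular waves and no regularization estimate, and it treats hard and soft potentials together. A mean value inequality reduces the theorem to local $L^2$ bounds. These come from a truncated Chapman--Enskog expansion inside the finite Mach number region, and from one energy estimate with a velocity-independent weight outside it. The argument covers the whole range $-3<\gamma\le1$ and gives the fluid wave structure for soft potentials as well.
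\end{abstract}

\maketitle

\section{Introduction}

\subsection{The models}

The density $F(t,x,\xi)$ of a dilute gas, with $t\ge0$ and $x,\xi\in\R^3$, obeys the Boltzmann equation $\partial_tF+\xi\cdot\nabla_xF=Q(F,F)$, where
\[
Q(F,G)=\int_{\R^3\times S^2}|\xi-\xi_*|^\gamma B(\vartheta)\{F(\xi_*')G(\xi')-F(\xi_*)G(\xi)\}\,d\xi_*d\omega ,
\]
\[
\xi'=\xi-[(\xi-\xi_*)\cdot\omega]\omega,\qquad \xi_*'=\xi_*+[(\xi-\xi_*)\cdot\omega]\omega,\qquad \cos\vartheta=\frac{|(\xi-\xi_*)\cdot\omega|}{|\xi-\xi_*|}.
\]
We assume $-3<\gamma\le1$ and Grad's cutoff condition $0<B(\vartheta)\le C|\cos\vartheta|$. Let $\mathcal M=(2\pi)^{-3/2}e^{-|\xi|^2/2}$. Writing $F=\mathcal M+\mathcal M^{1/2}f$ and keeping the terms linear in $f$ gives
\begin{equation}\label{LB}
\partial_tf+\xi\cdot\nabla_xf=Lf,\qquad f|_{t=0}=f_0,
\end{equation}
with $Lf=\mathcal M^{-1/2}[Q(\mathcal M,\mathcal M^{1/2}f)+Q(\mathcal M^{1/2}f,\mathcal M)]$. The functions
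\[
\chi_0=\mathcal M^{1/2},\qquad \chi_i=\xi_i\mathcal M^{1/2}\quad(i=1,2,3),\qquad \chi_4=\tfrac1{\sqrt6}(|\xi|^2-3)\mathcal M^{1/2}
\]
form an orthonormal basis of $\Ker L\subset L^2_\xi$. We write $\Pz$ for the orthogonal projection onto $\Ker L$, and $\Po=1-\Pz$.

\subsection{Main results}

Let $\jb{\xi}=(1+|\xi|^2)^{1/2}$, and let $\jb{\cdot,\cdot}$ be the inner product of the complex space $L^2_\xi$. For functions of $\xi$ we put $|g|_m=|\jb{\xi}^mg|_{L^2_\xi}$ and $|g|_\sigma=|g|_{\gamma/2}$. Double bars denote norms in $(x,\xi)$. The sound speed is $\vv=\sqrt{5/3}$. Given $0<p\le2$, set
\[
q=\frac{p}{p+1-\gamma},\qquad
q_0=\begin{cases}1,&\gamma\ge0,\\[1mm] \dfrac{p}{p-\gamma},&\gamma<0.\end{cases}
\]

\begin{theorem}\label{main}
Let $-3<\gamma\le1$. There are constants $M,c_0>0$, depending only on $\gamma$ and $B$, with the following property. Let $N$ be a positive integer, $0<p\le2$ and $0<\alpha,\epsilon\le\frac1{20}$. Suppose that $f_0$ vanishes for $|x|\ge1$ and that
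\[
|||f_0|||=\max\Big\{\big\|e^{2\alpha|\xi|^p}f_0\big\|_{L^\infty},\ \big\|e^{\epsilon|\xi|^p/2}f_0\big\|_{L^2}\Big\}<\infty .
\]
Then the solution of \eqref{LB} obeys the following bounds, with $c_\epsilon=c_0\epsilon^{1-q}$ and with $C_N$, $C$ independent of $f_0$, $t$ and $x$.
\begin{enumerate}
\item[(a)] For $\jb{x}\le2Mt$,
\[
|f(t,x,\cdot)|_{L^2_\xi}\le C_N\left[
\begin{array}{l}
(1+t)^{-2}\Big(1+\frac{(|x|-\vv t)^2}{1+t}\Big)^{-N}\\[2mm]
+\,\mathbf 1_{\{|x|\le\vv t\}}(1+t)^{-3/2}\Big(1+\frac{|x|^2}{1+t}\Big)^{-3/2}
\end{array}\right]|||f_0|||.
\]
\item[(b)] For $\jb{x}\ge2Mt$,
\[
|f(t,x,\cdot)|_{L^2_\xi}\le C\Big[e^{-c_0(\alpha^{1-q_0}t^{q_0}+\alpha^{1-q}|x|^q)}+t^5e^{-c_\epsilon(\jb{x}+t)^q}\Big]|||f_0|||.
\]
\end{enumerate}
\end{theorem}

This contains the main theorem of Lin, Wang and Wu \cite[Theorem 1]{LWW}, which concerns $-2<\gamma<1$. Their norm of $f_0$ is at least as large as ours. Their estimates (1b) and (2b) are (b) for $\gamma\ge0$ and $\gamma<0$ respectively. Their estimate (1a), for $\gamma\ge0$, is (a) with three more positive terms on the right. Their estimate (2a), for $\gamma<0$, has $(1+t)^{-3/2}$ plus positive terms on the right, and the bracket in (a) is at most $2(1+t)^{-3/2}$.

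From now on we normalize $|||f_0|||=1$. The positive constants $c$, $C$ and those implied by $\lesssim$ may depend on $\gamma,B,p,\alpha,\epsilon,N$ and on the orders of the weights, derivatives and expansions in use.

\subsection{Method of proof}

Pointwise estimates for \eqref{LB} go back to Liu and Yu \cite{LY1,LY2} for hard spheres and to Lee, Liu and Yu \cite{LLY} for hard potentials. The proof in \cite{LWW} extends their scheme. It removes seven singular waves from the solution, shows that the remainder lies in $H^2_x$, and estimates this remainder in $H^2_x$ with a weight depending on $(t,x,\xi)$. For $\gamma\ge0$ it obtains the fluid waves from the Ellis--Pinsky theorem \cite{EP} and the finer study of eigenfunctions in \cite{WW}. For $\gamma<0$ a separate argument gives only the time decay. The later works \cite{LLWW,LWW2} reach the nonlinear equation, and they also rely on singular waves, regularization estimates and weighted energy estimates.

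We estimate instead the local norm
\begin{equation}\label{N}
\mathcal N(t,x)=\Big(\int_{|y-x|\le1}|f(t,y,\cdot)|_0^2\,dy\Big)^{1/2}.
\end{equation}
A mean value inequality bounds $|f(t,x,\cdot)|_0$ by the supremum of $\mathcal N$ over a space-time ball of any radius $D$, plus an error $e^{-cD^q}$ and the first term in (b). Inside the finite Mach number region we take $D\approx\sqrt t$, the scale on which the profile in (a) varies. This profile is at least $ct^{-N-2}$ for large $t$, so it suffices to approximate $f$ in $L^2$ up to a high negative power of $t$. Finitely many terms of the Chapman--Enskog expansion do this. Outside the region we take $D\approx\jb{x}$ and bound $\mathcal N$ by an $L^2$ energy estimate.

\subsection{Significant points of the paper}

We list what each step replaces and where its ideas come from.

\begin{itemize}
\item Mean value inequality. It replaces the singular waves, the regularization estimate and all estimates of $x$-derivatives of $f$. Its proof is the double Duhamel argument of Vidav \cite{Vidav} and Guo \cite{Guo10} (see \cite{LiuYang} for soft potentials), arranged as a comparison principle. Our barriers are Lipschitz variants of the weights in \cite{CLY,LWW}. The collision kernel is never differentiated, so the restriction $\gamma>-2$ of \cite{LWW,LLWW} does not arise.

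\item Fluid waves. The Chapman--Enskog expansion for \eqref{LB} is classical \cite{Grad1}. Its truncation is a polynomial in the frequency and exists without a spectral gap. We control the error with a compensating function in the sense of Kawashima \cite{Kawashima}, obtained by compressing the mixed term of \cite{MN,Villani} to a finite-dimensional space, and with the velocity splitting of \cite{Caflisch,SG}. A decomposition into plane waves \cite{John} and two integrations by parts then replace the pairing of eigenmodes in \cite{LY2,WW}. To our knowledge, (a) is new for $\gamma<0$.

\item Weighted energy estimate. We use a bounded exponential weight, as in Gaffney's method for the heat equation \cite{Gaffney}. It does not depend on $\xi$, so it commutes with $L$. The commutator estimates on subdomains of phase space in \cite[Section 5.2]{LWW} are therefore not needed.
\end{itemize}

Section \ref{pre} collects the facts on $L$. Section \ref{LS} constructs and estimates the fluid approximation, Section \ref{MV} proves the mean value inequality, and Section \ref{Global} proves Theorem \ref{main}.

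\section{Basic properties of the collision operator}\label{pre}

For two velocities $\xi\ne\xi_*$ put
\[
V=\xi_*-\xi,\qquad d=\big||\xi|^2-|\xi_*|^2\big|,\qquad E=|V|^2+\frac{d^2}{|V|^2},
\]
and let $\zeta$ be the orthogonal projection of $\xi$ onto the plane $V^\perp$. The next lemma is classical and is the only result of kinetic theory that we quote. See Grad \cite{Grad2} and \cite[Chapter 3]{Glassey}, and for soft potentials \cite{GP,Guo03}.

\begin{lemma}\label{classical}
The operator $L$ commutes with the action $(Og)(\xi)=g(O^{-1}\xi)$ of $O\in O(3)$. One has $L=-\nu(\xi)+K$, where $K$ has a real symmetric kernel $k=k_2-k_1$ with
\[
0\le k_1\lesssim|V|^\gamma e^{-(|\xi|^2+|\xi_*|^2)/4},\qquad
0\le k_2\lesssim\frac{e^{-E/8}}{|V|}\int_{V^\perp}\big(|V|^2+|W|^2\big)^{\frac{\gamma-1}2}e^{-|W+\zeta|^2/2}\,dW .
\]
There is $\delta\in(0,\frac12]$, depending only on $\gamma$ and $B$, such that
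\begin{equation}\label{coer}
2\delta\jb{\xi}^\gamma\le\nu(\xi)\lesssim\jb{\xi}^\gamma,\qquad
\jb{Lg,g}\le-2\delta|\Po g|_\sigma^2\quad\text{whenever }|g|_\sigma<\infty .
\end{equation}
\end{lemma}

This $\delta$ is fixed for the rest of the paper. We need only a crude bound on $k$; compare \cite{DHWY}.

\begin{lemma}\label{kernel}
With the integrable function $\Gamma(V)=C|V|^{(\gamma-3)/2}e^{-|V|^2/20}$,
\begin{equation}\label{k}
|k(\xi,\xi_*)|\le\jb{\xi}^{\gamma-1}e^{-d/10}\,\Gamma(\xi-\xi_*).
\end{equation}
Hence for every weight $w=\jb{\xi}^me^{a\jb{\xi}^p}$ with $m\in\R$ and $0\le a\le\frac1{20}$,
\begin{equation}\label{Kw}
\big|\jb{\xi}^{1-\gamma}wKg\big|_{L^r_\xi}\lesssim|wg|_{L^r_\xi},\qquad r=2,\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta=(1-\gamma)/2\in[0,2)$. Bound $(|V|^2+|W|^2)^{-\beta}$ by $(|V||W|)^{-\beta}$ for $|W|\le1$ and by $C\jb{W}^{\gamma-1}$ for $|W|\ge1$. Since $|\xi-\zeta|=|\xi\cdot V|/|V|\le\sqrt E$, the integral over $V^\perp$ is
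\[
\lesssim(1+|V|^{-\beta})\jb{\zeta}^{\gamma-1}\lesssim|V|^{-\beta}\jb{\xi}^{\gamma-1}(1+E)^3 .
\]
Thus $k_2\lesssim\jb{\xi}^{\gamma-1}|V|^{-1-\beta}e^{-E/10}$. The same bound holds for $k_1$, because $E\le2(|\xi|^2+|\xi_*|^2)$ and $\gamma>-1-\beta$. Now $E\ge\max\{|V|^2,2d\}\ge\frac12|V|^2+d$ gives \eqref{k}. Next,
\begin{equation}\label{mod}
\jb{\xi}^2\le(1+d)\jb{\xi_*}^2,\qquad \big|\jb{\xi}^p-\jb{\xi_*}^p\big|\le d .
\end{equation}
So $w(\xi)\lesssim e^{d/10}w(\xi_*)$, and \eqref{Kw} follows from Young's inequality.
\end{proof}

By \eqref{Kw}, Picard iteration in Duhamel's formula
\begin{equation}\label{Duh}
f(t,x,\xi)=e^{-\nu(\xi)t}f_0(x-t\xi,\xi)+\int_0^te^{-\nu(\xi)s}(Kf)(t-s,x-s\xi,\xi)\,ds
\end{equation}
converges on bounded time intervals, in each of these weighted $L^2$ and supremum norms that is finite for $f_0$. We take $f_0$ to be a Borel function that satisfies its bounds everywhere, so that $f$ is defined at every point. The Fourier transform of $f$ in $x$ is
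\[
\hat f(t,\eta)=e^{tL_\eta}\hat f_0(\eta),\qquad L_\eta=L-i\xi\cdot\eta .
\]
For each $\eta$ it is a $C^1$ function of $t$ with values in $\mathcal H=\{g:|g|_m<\infty\text{ for all }m\}$.

\begin{lemma}\label{basic}
\textup{(a)} Let $w$ be as in Lemma \ref{kernel}, with $m\ge0$. Then, uniformly in $\eta$,
\[
|e^{tL_\eta}g|_0\le|g|_0,\qquad |we^{tL_\eta}g|_0^2\lesssim(1+t)|wg|_0^2 .
\]
Consequently $\|f(t)\|_{L^2}\le1$ and $\|wf(t)\|_{L^2}^2\lesssim(1+t)\|wf_0\|_{L^2}^2$.

\textup{(b)} For $g\in\Po\mathcal H$ the equation $Lh=g$ has exactly one solution $h\in\Po\mathcal H$.
\end{lemma}

\begin{proof}
(a) By density we may assume $wg\in\mathcal H$. Let $h=e^{tL_\eta}g$. By \eqref{coer}, $|h|_0$ does not increase. By \eqref{Kw} with the weight $\jb{\xi}^{(\gamma-1)/2}w$,
\[
\frac12\frac{d}{dt}|wh|_0^2\le\int\big(C\jb{\xi}^{\gamma-1}-\nu\big)|wh|^2d\xi\lesssim|h|_0^2\le|g|_0^2,
\]
since the bracket is negative for large $|\xi|$. Integrate in time, and use Plancherel's theorem for $f$.

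(b) The form $-\jb{L\cdot,\cdot}$ is bounded and coercive on $\{h:|h|_\sigma<\infty,\ \Pz h=0\}$. The Lax--Milgram lemma gives a unique solution in this space. From $\nu h=Kh-g$ and \eqref{Kw} we get $|h|_{m+1}\lesssim|h|_m+|g|_{m+1-\gamma}$, so $h\in\mathcal H$.
\end{proof}

\section{Long wave-short wave decomposition}\label{LS}

\subsection{The fluid approximation}

We begin with an energy functional that dissipates at every nonzero frequency.

\begin{lemma}\label{hypo}
There are Hermitian forms $\mathcal E_\eta$ on $L^2_\xi$ such that $\frac12|g|_0^2\le\mathcal E_\eta(g,g)\le2|g|_0^2$ and
\[
\re\mathcal E_\eta(L_\eta g,g)\le-c\,\frac{|\eta|^2}{1+|\eta|^2}\,|g|_\sigma^2\qquad(g\in\mathcal H,\ \eta\in\R^3).
\]
\end{lemma}

\begin{proof}
Write $\eta=r\omega$ with $r\ge0$, $|\omega|=1$, and put $\rho=r^2/(1+r^2)$. Let $\mathcal P$ be the orthogonal projection onto the products of $\mathcal M^{1/2}$ with polynomials of degree at most $3$. The operator $S=\mathcal P(\omega\cdot\nabla_\xi)\mathcal P$ is skew-adjoint, and $|Sg|_m\lesssim|g|_{-m}$ for every $m$. For $h\in\Ker L$, both $h$ and $(\xi\cdot\omega)h$ lie in the range of $\mathcal P$. An integration by parts then gives
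\[
\re\jb{S(\xi\cdot\omega)h,h}=\re\jb{\omega\cdot\nabla_\xi\big((\xi\cdot\omega)h\big),h}=\tfrac12|h|_0^2 .
\]
Apply this to $h=\Pz g$. As $Lg=L\Po g$, we obtain
\[
\re\jb{iSL_\eta g,g}\ge\frac r2|\Pz g|_0^2-C(1+r)|\Po g|_\sigma|g|_\sigma .
\]
Define $\mathcal E_\eta(g,h)=\jb{g,h}-\frac{\kappa r}{1+r^2}\jb{iSg,h}$. By \eqref{coer},
\[
\re\mathcal E_\eta(L_\eta g,g)\le-2\delta|\Po g|_\sigma^2-\frac{\kappa\rho}2|\Pz g|_0^2+C\kappa\sqrt\rho\,|\Po g|_\sigma\big(|\Pz g|_0+|\Po g|_\sigma\big).
\]
For small $\kappa>0$ both claims follow from Cauchy's inequality.
\end{proof}

The next lemma is the Chapman--Enskog expansion, stopped at order $n$.

\begin{lemma}\label{CE}
Let $n\ge2$. There are linear maps $U(\eta):\Ker L\to\mathcal H$ and $A(\eta):\Ker L\to\Ker L$, polynomial in $\eta$, such that $U(0)$ is the inclusion and
\begin{equation}\label{A}
A(\eta)=-i\Pz(\xi\cdot\eta)+O(|\eta|^2),\qquad A(O\eta)=OA(\eta)O^{-1}\quad(O\in O(3)).
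\end{equation}
Moreover, for some $r_0>0$ and all $|\eta|\le r_0$, $t\ge0$, we have in operator norm
\begin{equation}\label{res}
\mathcal R(\eta):=L_\eta U(\eta)-U(\eta)A(\eta)=O(|\eta|^{n+1}),\qquad |e^{tA(\eta)}|\lesssim e^{-c|\eta|^2t}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U_0$ be the inclusion. For $j\ge1$ define homogeneous polynomials $A_j$, $U_j$ of degree $j$ by
\[
A_j=-i\Pz(\xi\cdot\eta)U_{j-1},\qquad LU_j=i(\xi\cdot\eta)U_{j-1}+\sum_{l=1}^jU_{j-l}A_l,\qquad \Pz U_j=0 .
\]
By the choice of $A_j$, the right side of the second equation takes values in $\Po\mathcal H$. So Lemma \ref{basic}(b) determines $U_j$. Put $U=U_0+\dots+U_n$ and $A=A_1+\dots+A_n$. Each step respects the action of $O(3)$, whence \eqref{A}. The recursion says that $\mathcal R$ has no terms of degree at most $n$.

For $b\in\Ker L$, the function $g=Ue^{tA}b$ solves $\partial_tg=L_\eta g-\mathcal Re^{tA}b$. Since $\Pz g=e^{tA}b$, the norms $|g|_0$, $|g|_\sigma$ and $|e^{tA}b|_0$ are comparable for $|\eta|\le1$. Lemma \ref{hypo} gives
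\[
\frac d{dt}\mathcal E_\eta(g,g)\le\big(-c|\eta|^2+C|\eta|^{n+1}\big)\mathcal E_\eta(g,g),
\]
which proves the bound on $e^{tA}$ for small $r_0$.
\end{proof}

Let $U^\sharp(\eta)=U(-\eta)^*:L^2_\xi\to\Ker L$. The coefficients of $U$ take values in $\mathcal H$, and $\jb{L_\eta g,h}=\jb{g,L_{-\eta}h}$ on $\mathcal H$. So for $g\in\mathcal H$ and $|\eta|\le r_0$,
\begin{equation}\label{adj}
|U^\sharp g-\Pz g|_0\lesssim|\eta|\,|g|_\sigma,\qquad U^\sharp L_\eta g=A(-\eta)^*U^\sharp g+\mathcal R(-\eta)^*g .
\end{equation}
We decrease $r_0$ so that $U^\sharp U=1+O(|\eta|)$ is invertible for $|\eta|\le r_0$. One more smallness condition on $r_0$ appears in the proof of Proposition \ref{fluid}. Fix an even $\psi\in C_c^\infty(-r_0,r_0)$ equal to $1$ near $0$, and define the fluid approximation $f_F$ by
\begin{equation}\label{fF}
\hat f_F(t,\eta)=\psi(|\eta|)^2\,U(\eta)e^{tA(\eta)}b(\eta),\qquad b=(U^\sharp U)^{-1}U^\sharp\hat f_0 .
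\end{equation}

\begin{proposition}\label{approx}
For $T\ge1$ we have $\|f(T)-f_F(T)\|_{L^2}^2\lesssim T^{1-n/6}$.
\end{proposition}

\begin{proof}
Both $f$ and $f_F$ are bounded in $L^2$, so we may assume that $T$ is large. Also $\|\jb{\xi}^nf_0\|_{L^2}\lesssim1$. By Plancherel's theorem and linearity it is enough to fix $\eta\ne0$, suppose $|\hat f_0(\eta)|_n=1$, and prove $|\hat f(T,\eta)-\hat f_F(T,\eta)|_0^2\lesssim T^{1-n/6}$.

We use the following observation. Suppose that $y(t)$ is comparable to $|g(t)|_0^2$ and that
\begin{equation}\label{ode}
|g|_n^2\lesssim T,\qquad y'+cT^{-1/2}|g|_\sigma^2\lesssim T^{-n/4}\qquad\text{on }[0,T].
\end{equation}
Splitting at $\jb{\xi}=T^{1/12}$ and using $\gamma>-3$, we have $|g|_\sigma^2\ge T^{-1/4}\big(|g|_0^2-T^{-n/6}|g|_n^2\big)$. Hence $y'+cT^{-3/4}y\lesssim T^{1/4-n/6}$, and so
\[
|g(T)|_0^2\lesssim Te^{-cT^{1/4}}+T^{1-n/6}\lesssim T^{1-n/6}.
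\]
In both cases below, the first condition in \eqref{ode} follows from Lemma \ref{basic}(a) and \eqref{res}.

\emph{Short waves: $|\eta|\ge T^{-1/4}$.} By Lemma \ref{hypo}, \eqref{ode} holds for $g=\hat f$ and $y=\mathcal E_\eta(g,g)$. By \eqref{res}, $|\hat f_F(T,\eta)|_0\lesssim e^{-c\sqrt T}$.

\emph{Long waves: $|\eta|<T^{-1/4}$.} Here $\psi(|\eta|)=1$, and $g=\hat f-\hat f_F$ satisfies
\[
\partial_tg=L_\eta g+\mathcal Re^{tA}b,\qquad |g|_0\lesssim1,\qquad U^\sharp g(0)=0 .
\]
By \eqref{adj}, $\partial_tU^\sharp g=A(-\eta)^*U^\sharp g+O(|\eta|^{n+1})$. Duhamel's formula and \eqref{res} give $|U^\sharp g|_0\lesssim|\eta|^{n-1}$. Then \eqref{adj} yields $|\Pz g|_0\lesssim|\eta|^{n-1}+|\eta||g|_\sigma$. As $|\eta|$ is small, it follows that $|g|_\sigma\lesssim|\Po g|_\sigma+|\eta|^{n-1}$. Therefore, by \eqref{coer},
\[
\frac d{dt}|g|_0^2+c|g|_\sigma^2\lesssim|\eta|^{2n-2}+|\eta|^{n+1}\lesssim T^{-n/4}.
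\]
Thus \eqref{ode} holds with $y=|g|_0^2$.
\end{proof}

\subsection{Estimates on the fluid part}

For $t\ge1$ define
\[
\Phi(t,x)=t^{-2}\jb{\frac{|x|-\vv t}{\sqrt t}}^{-2N}+(t+|x|^2)^{-3/2}\jb{\frac{(|x|-\vv t)_+}{\sqrt t}}^{-2N}.
\]
Since $\jb{a+a'}\le2\jb{a}\jb{a'}$, this profile varies slowly on the scale $\sqrt t$:
\begin{equation}\label{slow}
\Phi(s,y)\lesssim\jb{\frac{x-y}{\sqrt t}}^{2N+3}\Phi(t,x)\qquad\text{if } s,t\ge1,\ |s-t|\le\tfrac12\sqrt t .
\end{equation}

\begin{proposition}\label{fluid}
For $t\ge1$ and $x\in\R^3$ we have $|f_F(t,x,\cdot)|_0\lesssim\Phi(t,x)$.
\end{proposition}

\begin{proof}
In the basis $\{\chi_j\}$ we have $\hat f_F=\sum_{j,l}(\psi e^{tA})_{jl}\,\psi b_lU\chi_j$. Since $f_0$ is supported in $|x|\le1$, each $\psi b_lU\chi_j$ is a smooth compactly supported $L^2_\xi$-valued function of $\eta$, and each of its derivatives is $O(1)$. So its inverse Fourier transform decays faster than any power of $|x|$. By \eqref{slow} it suffices to prove $|G|\lesssim\Phi$ for the $5\times5$ matrix
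\[
G(t,x)=\int_{\R^3}e^{ix\cdot\eta}\psi(|\eta|)e^{tA(\eta)}d\eta .
\]
Fix $t\ge1$. Polar coordinates express $G$ through plane waves:
\begin{equation}\label{plane}
G(t,x)=-\frac12\int_{S^2}(\partial_s^2Y)(\omega\cdot x,\omega)\,d\omega,\qquad Y(s,\omega)=\int_\R e^{irs}\psi(r)e^{tA(r\omega)}dr .
\end{equation}

\emph{Step 1: dependence on $s$.} We claim that
\begin{equation}\label{1D}
|\partial_s^jY(s,\omega)|\lesssim t^{-\frac{1+j}2}\sum_{\mu\in\{0,\pm\vv\}}\jb{\frac{s-\mu t}{\sqrt t}}^{-2N-1},\qquad j=0,1,2 .
\end{equation}
By \eqref{A} we may take $\omega=e_1$ and write $A(re_1)=-irJ(r)$, with $J$ a polynomial. The symmetric matrix $J(0)=\Pz\xi_1$ acts by
\[
\chi_0\mapsto\chi_1,\qquad \chi_1\mapsto\chi_0+\sqrt{2/3}\,\chi_4,\qquad \chi_4\mapsto\sqrt{2/3}\,\chi_1,\qquad \chi_2,\chi_3\mapsto0,
\]
so its eigenvalues are $0$ and $\pm\vv$. For each of these three values $\mu$ let
\[
\Pi_\mu(r)=\frac1{2\pi i}\oint_{|z-\mu|=1/2}(z-J(r))^{-1}dz,\qquad Z_\mu(r)=-ir(J(r)-\mu)\Pi_\mu(r)-r^2(1-\Pi_\mu(r)).
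\]
If $r_0$ is small, the projections $\Pi_\mu$ are holomorphic for complex $|r|<3r_0$, commute with $J$, and have sum $1$. Since $(J(0)-\mu)\Pi_\mu(0)=0$, we have $Z_\mu(r)=O(|r|^2)$. Moreover,
\[
e^{\tau Z_\mu(r)}=e^{i\mu r\tau}e^{\tau A(re_1)}\Pi_\mu+e^{-r^2\tau}(1-\Pi_\mu).
\]
By \eqref{res} this is $O(e^{-cr^2\tau})$ for real $|r|\le r_0$ and $\tau\ge0$. For complex $z$ with $|z-r|\le r_0/\sqrt t$ we have $t|Z_\mu(z)-Z_\mu(r)|\lesssim1+|r|\sqrt t$. Duhamel's formula and Gronwall's lemma then give
\[
|e^{tZ_\mu(z)}|\lesssim e^{-cr^2t+C|r|\sqrt t}\lesssim e^{-cr^2t/2}.
\]
By Cauchy's estimates, $|\partial_r^m(e^{tZ_\mu}\Pi_\mu)|\lesssim t^{m/2}e^{-cr^2t/2}$ for every $m$. Now \eqref{1D} follows from
\[
\partial_s^jY(s,e_1)=\sum_\mu\int_\R e^{ir(s-\mu t)}(ir)^j\psi(r)\,e^{tZ_\mu(r)}\Pi_\mu(r)\,dr,
\]
on integrating by parts $2N+1$ times in the terms with $|s-\mu t|\ge\sqrt t$.

\emph{Step 2: dependence on $\omega$.} The group $O(3)$ fixes $\chi_0,\chi_4$ and acts on the span of $\chi_1,\chi_2,\chi_3$ as on vectors. The matrix $Y(s,e_1)$ commutes with every $O$ that fixes $e_1$. So its blocks coupling $\chi_0$ or $\chi_4$ to the vector part are multiples of $e_1$, and its vector block is a combination of the identity and $e_1\otimes e_1$. Conjugation by a rotation replaces $e_1$ by $\omega$. Hence $Y(s,\omega)$ is a polynomial of degree at most $2$ in $\omega$.

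Fix $x\ne0$ and put $X=|x|$. The mean of $Y(s,\cdot)$ over the circle $\{\omega\in S^2:\omega\cdot x=Xu\}$ then has the form
\[
Y_0(s)+Y_1(s)u+Y_2(s)u^2,\qquad -1\le u\le1 .
\]
Each $Y_l$ is a fixed linear combination of the means at $u=0,\pm1$, so it satisfies \eqref{1D}. Also $\int_\R Y(s,\omega)\,ds$ is $2\pi$ times the identity for every $\omega$. Therefore $\int_\R Y_2\,ds=0$.

\emph{Step 3: the waves.} If $|x|\le\sqrt t$, then \eqref{plane} and \eqref{1D} give $|G|\lesssim t^{-3/2}\lesssim\Phi$. Let $X\ge\sqrt t$. By \eqref{plane},
\[
G(t,x)=-\pi\sum_{l=0}^2\int_{-1}^1Y_l''(Xu)\,u^l\,du .
\]
Integrate by parts twice and bound the boundary terms by \eqref{1D}:
\[
|G(t,x)|\lesssim\frac1{Xt}\jb{\frac{\min\{X,|X-\vv t|\}}{\sqrt t}}^{-2N}+\frac1{X^3}\Big|\int_{-X}^XY_2\,ds\Big| .
\]
If $X\ge\vv t/2$, the minimum is $|X-\vv t|$, and the first term is at most a constant times the first term of $\Phi$. If $X\le\vv t/2$, the minimum is $X$, and the first term is at most $X^{-3}\lesssim\Phi$. Finally, by Step 2 and \eqref{1D},
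\[
\Big|\int_{-X}^XY_2\,ds\Big|=\Big|\int_{|s|>X}Y_2\,ds\Big|\lesssim\jb{\frac{(X-\vv t)_+}{\sqrt t}}^{-2N}.
\]
So the second term is also $\lesssim\Phi$.
\end{proof}

\section{Mean value inequality}\label{MV}

\subsection{A comparison principle}

Call a positive continuous function $\Psi(t,x,\xi)$ a \emph{barrier} if, for $0\le s\le t$ and all $x,\xi,\xi_*$,
\begin{equation}\label{bar}
\Psi(t-s,x-s\xi,\xi)\le e^{\nu(\xi)s/2}\,\Psi(t,x,\xi),\qquad \Psi(t,x,\xi_*)\le e^{d/20}\,\Psi(t,x,\xi).
\end{equation}
Positive constants are barriers. So are sums, minima and positive multiples of barriers. Recall the local norm $\mathcal N$ from \eqref{N}.

\begin{lemma}\label{comp}
Let $\Psi$ be a barrier such that $\jb{\xi}^2|f_0(x,\xi)|\le\Psi(0,x,\xi)$ and $\mathcal N(t,x)\le\Psi(t,x,0)$ everywhere. Then $\jb{\xi}^2|f|\le C\Psi$, where $C$ depends only on $\gamma$ and $B$.
\end{lemma}

\begin{proof}
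We may assume $\inf\Psi>0$, by adding a constant to $\Psi$ and letting it tend to $0$ at the end. Fix $T>0$. Let $u=\jb{\xi}^2|f|/\Psi$ for $0\le t\le T$, and $u=0$ for other $t\in\R$. Then $u$ is bounded. By \eqref{Duh}, \eqref{k}, \eqref{mod} and \eqref{bar}, we have $u\le1+\mathcal Tu$, where
\[
\mathcal Tu(t,x,\xi)=20\jb{\xi}^{\gamma-1}\int_0^\infty\!\!\int_{\R^3}e^{-\nu(\xi)s/2}\,\Gamma(\xi-\xi_*)\,u(t-s,x-s\xi,\xi_*)\,d\xi_*ds .
\]
Let $\mathcal T_\Lambda$ be the same operator with its kernel restricted to the set
\[
|\xi|\le\Lambda,\qquad \Lambda^{-1}\le s\le\Lambda,\qquad \Lambda^{-1}\le|\xi-\xi_*|\le\Lambda .
\]
By \eqref{coer}, $\mathcal T1\lesssim\jb{\xi}^{-1}$. For $\xi$ in a bounded set, the kernel is dominated by one integrable function of $(s,\xi-\xi_*)$. Hence $\mathcal T$ is bounded for the supremum norm, and $\mathcal T_\Lambda\to\mathcal T$ in operator norm as $\Lambda\to\infty$. Fix $\Lambda$ with $\|\mathcal T^2-\mathcal T_\Lambda^2\|\le\frac12$. Then
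\begin{equation}\label{twice}
u\le1+\mathcal T1+\mathcal T^2u\le C+\tfrac12\sup u+\mathcal T_\Lambda^2u .
\end{equation}
The kernel of $\mathcal T_\Lambda$ is bounded, so
\begin{align*}
\mathcal T_\Lambda^2u(t,x,\xi)&\lesssim\int_{[\Lambda^{-1},\Lambda]^2}\int_{|\xi_1|,|\xi_2|\le2\Lambda}u(t-s_1-s_2,\,x-s_1\xi-s_2\xi_1,\,\xi_2)\,d\xi_1d\xi_2\,ds_1ds_2\\
&\lesssim\sup_{\tau,\mathcal B}\int_{\mathcal B}\int_{|\xi_2|\le2\Lambda}u(\tau,y,\xi_2)\,d\xi_2\,dy .
\end{align*}
Here $\tau\in[0,T]$, and $\mathcal B$ ranges over the balls of diameter $1$. In the last step we substituted $y=x-s_1\xi-s_2\xi_1$. This variable ranges over a ball of radius at most $2\Lambda^2$, and $d\xi_1\le\Lambda^3dy$.

For every $y\in\mathcal B$ and $|\xi_2|\le2\Lambda$,
\[
\|f(\tau)\|_{L^2(\mathcal B\times\R^3)}\le\mathcal N(\tau,y)\le\Psi(\tau,y,0)\lesssim\Psi(\tau,y,\xi_2).
\]
So the Cauchy--Schwarz inequality gives $\mathcal T_\Lambda^2u\lesssim1$. By \eqref{twice}, $\sup u\le C$, with $C$ independent of $T$ and $\Psi$.
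\end{proof}

\subsection{Choice of the barrier}

Write $z=(t,x)\in[0,\infty)\times\R^3$, with the Euclidean distance.

\begin{proposition}[Mean value inequality]\label{mean}
Uniformly in $z_0=(t_0,x_0)$ and $D\ge0$,
\[
|f(t_0,x_0,\cdot)|_0\lesssim e^{-\frac\delta2(\alpha^{1-q_0}t_0^{q_0}+\alpha^{1-q}|x_0|^q)}+e^{-\delta D^q/20}+\sup_{|z-z_0|\le D}\mathcal N(z).
\]
\end{proposition}

\begin{proof}
For $0<a\le\frac1{20}$, $0<\beta\le1$ and a function $\ell(z)\ge0$, put
\[
\Psi[a,\beta,\ell]=e^{-\theta},\qquad \theta=\max\big\{a\jb{\xi}^p,\ \delta a^{1-\beta}\ell^\beta\big\}.
\]
The second condition in \eqref{bar} holds by \eqref{mod}. As a function of $\ell$, the exponent $\theta$ is constant for $\ell\le a\jb{\xi}^{p/\beta}$. Beyond that point its slope is at most $\delta(\ell/a)^{\beta-1}\le\delta\jb{\xi}^{p-p/\beta}$. We use two cases.
\begin{itemize}
\item Let $\beta=q$ and let $\ell$ be $1$-Lipschitz. The slope is at most $\delta\jb{\xi}^{\gamma-1}$, and $\ell$ changes by at most $s\jb{\xi}$ between $(t-s,x-s\xi)$ and $(t,x)$.
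\item Let $\beta=q_0$ and $\ell=t$. The slope is at most $\delta\jb{\xi}^{\min\{\gamma,0\}}$, and $\ell$ changes by $s$.
\end{itemize}
In both cases $\theta$ changes by at most $\delta\jb{\xi}^\gamma s\le\nu(\xi)s/2$, so $e^{-\theta}$ is a barrier. Therefore
\[
\Psi=C\min\big\{\Psi[\alpha,q_0,t],\,\Psi[\alpha,q,|x|]\big\}+2\,\Psi\big[\tfrac1{20},q,(D-|z-z_0|)_+\big]+\sup_{|z'-z_0|\le D}\mathcal N(z')
\]
is a barrier. For $t=0$ and $|x|\le1$ its first term is at least $Ce^{-\alpha\jb{\xi}^p-1}$, which dominates $\jb{\xi}^2|f_0|$ if $C$ is large. For $|z-z_0|\le D$ its third term dominates $\mathcal N(z)$. For $|z-z_0|>D$ and $\xi=0$ its second term is $2e^{-1/20}\ge1\ge\mathcal N(z)$. So Lemma \ref{comp} applies. Evaluate its conclusion at $z_0$ and use $\jb{\xi}^{-2}\in L^2_\xi$.
\end{proof}

\section{Global wave structures}\label{Global}

Since $\Ker L$ is a finite-dimensional subspace of $\mathcal H$, we can fix an absolute constant $M\ge1$ such that
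\begin{equation}\label{M}
2\int|\xi|\,|\Pz g|^2d\xi\le M|g|_0^2\qquad\text{for all }g\in L^2_\xi .
\end{equation}

\subsection{Inside the finite Mach number region}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\jb{x}\le2Mt$. For $t\le2$ the right side of (a) is bounded below, and Proposition \ref{mean} with $D=0$ gives $|f|_0\lesssim1$.

Let $t\ge2$. Take $n=12N+30$ in Section \ref{LS}, and $D=\frac12\sqrt t$. If $|(s,y)-(t,x)|\le D$, then $s\ge t/2\ge1$. Propositions \ref{approx} and \ref{fluid}, together with \eqref{slow}, give
\[
\mathcal N(s,y)\lesssim\sup_{|y'-y|\le1}|f_F(s,y',\cdot)|_0+\|f(s)-f_F(s)\|_{L^2}\lesssim\Phi(t,x)+t^{-N-2}.
\]
The two exponential terms in Proposition \ref{mean} are also $O(t^{-N-2})$. Since $\big||x|-\vv t\big|\lesssim t$, we have $t^{-N-2}\lesssim\Phi(t,x)$. Hence $|f(t,x,\cdot)|_0\lesssim\Phi(t,x)$. For $|x|>\vv t$ the second term of $\Phi$ is smaller than the first. So $\Phi$ is at most a constant times the bracket in (a).
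\end{proof}

\subsection{Outside the finite Mach number region}

\begin{lemma}\label{cone}
For $a\in\{\alpha,\epsilon\}$, $r\ge1$ and $t\ge0$,
\[
\int_{|x|\ge Mt+r}|f(t,x,\cdot)|_0^2\,dx\lesssim(1+t)^2e^{-\delta a^{1-q}r^q}.
\]
\end{lemma}

\begin{proof}
Put
\[
R=(r/a)^{q/p}\ge1,\qquad \lambda=\delta R^{\gamma-1}\le1,\qquad \phi(t,x)=\min\big\{1,e^{\lambda(|x|-Mt-r)}\big\}.
\]
Then $\lambda r=\delta aR^p=\delta a^{1-q}r^q$. For $\jb{\xi}\le R$ we have $\lambda|\xi|\le\delta\jb{\xi}^\gamma$. Since $|f|^2\le2|\Pz f|^2+2|\Po f|^2$, it follows from \eqref{M} and \eqref{coer} that
\[
\lambda\int_{\jb{\xi}\le R}|\xi||f|^2d\xi\le\lambda M|f|_0^2+2\delta|\Po f|_\sigma^2\le\lambda M|f|_0^2-\jb{Lf,f}.
\]
Multiply \eqref{LB} by $2\phi\bar f$, integrate, and take the real part. This is legitimate because $\phi$ is bounded and Lipschitz and all velocity moments of $|f|^2$ are finite. As $\jb{Lf,f}\le0$, we get
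\begin{align*}
\frac d{dt}\int\phi|f|_0^2\,dx&\le\int_{\{\phi<1\}}\phi\Big[\lambda\int(|\xi|-M)|f|^2d\xi+2\jb{Lf,f}\Big]dx\le\iint_{\jb{\xi}>R}|\xi||f|^2d\xi\,dx\\
&\lesssim e^{-aR^p/2}\big\|e^{a\jb{\xi}^p/2}f(t)\big\|_{L^2}^2\lesssim(1+t)e^{-\lambda r}.
\end{align*}
The last step uses $\delta\le\frac12$, Lemma \ref{basic}(a), and the bound $\|e^{a\jb{\xi}^p/2}f_0\|_{L^2}\lesssim1$, which holds for both values of $a$. On the support of $f_0$ we have $\phi(0,x)\le e^{1-\lambda r}$, and $\phi=1$ for $|x|\ge Mt+r$. Integration in time finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $\jb{x}\ge2Mt$ and $a\in\{\alpha,\epsilon\}$, and take $D=\jb{x}/(16M)$. We claim that
\[
\mathcal N(s,y)\lesssim\jb{x}e^{-\delta a^{1-q}\jb{x}^q/8}\qquad\text{whenever }|(s,y)-(t,x)|\le D .
\]
For $\jb{x}\le16$ this follows from $\mathcal N\le1$. For $\jb{x}\ge16$, every $y'$ with $|y'-y|\le1$ satisfies
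\[
|y'|-Ms\ge\big(\jb{x}-2-D\big)-\big(\tfrac12\jb{x}+MD\big)\ge\tfrac14\jb{x}.
\]
Since $s\le\jb{x}$, the claim follows from Lemma \ref{cone} with $r=\jb{x}/4$.

Set $c_0=\delta/(640M)$. Proposition \ref{mean} now gives
\[
|f(t,x,\cdot)|_0\lesssim e^{-c_0(\alpha^{1-q_0}t^{q_0}+\alpha^{1-q}|x|^q)}+e^{-2c_0a^{1-q}\jb{x}^q}.
\]
For $t\le1$ choose $a=\alpha$; the second term is then at most a constant times the first. For $t\ge1$ choose $a=\epsilon$. Since $(\jb{x}+t)^q\le2\jb{x}^q$, the second term is then at most $t^5e^{-c_\epsilon(\jb{x}+t)^q}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Caflisch} R. Caflisch, The Boltzmann equation with a soft potential. I. Linear, spatially-homogeneous, Comm. Math. Phys., 74(1980), 71--95.

\bibitem{CLY} C.-C. Chen, T.-P. Liu and T. Yang, Existence of boundary layer solutions to the Boltzmann equation, Anal. Appl. (Singap.), 2(2004), 337--363.

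\bibitem{DHWY} R. Duan, F. Huang, Y. Wang and T. Yang, Global well-posedness of the Boltzmann equation with large amplitude initial data, Arch. Ration. Mech. Anal., 225(2017), 375--424.

\bibitem{EP} R. Ellis and M. Pinsky, The first and second fluid approximations to the linearized Boltzmann equation, J. Math. Pures Appl., 54(1975), 125--156.

\bibitem{Gaffney} M.P. Gaffney, The conservation property of the heat equation on Riemannian manifolds, Comm. Pure Appl. Math., 12(1959), 1--11.

\bibitem{Glassey} R. Glassey, The Cauchy problem in kinetic theory, SIAM, Philadelphia, 1996.

\bibitem{GP} F. Golse and F. Poupaud, Stationary solutions of the linearized Boltzmann equation in a half-space, Math. Methods Appl. Sci., 11(1989), 483--502.

\bibitem{Grad1} H. Grad, Asymptotic theory of the Boltzmann equation, Phys. Fluids, 6(1963), 147--181.

\bibitem{Grad2} H. Grad, Asymptotic theory of the Boltzmann equation, II, in Rarefied Gas Dynamics, Vol. I (J.A. Laurmann, ed.), Academic Press, New York, 1963, 26--59.

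\bibitem{Guo03} Y. Guo, Classical solutions to the Boltzmann equation for molecules with an angular cutoff, Arch. Ration. Mech. Anal., 169(2003), 305--353.

\bibitem{Guo10} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, Arch. Ration. Mech. Anal., 197(2010), 713--809.

\bibitem{John} F. John, Plane waves and spherical means applied to partial differential equations, Interscience, New York, 1955.

\bibitem{Kawashima} S. Kawashima, The Boltzmann equation and thirteen moments, Japan J. Appl. Math., 7(1990), 301--320.

\bibitem{LLY} M.-Y. Lee, T.-P. Liu and S.-H. Yu, Large-time behavior of solutions for the Boltzmann equation with hard potentials, Comm. Math. Phys., 269(2007), 17--37.

\bibitem{LLWW} Y.-C. Lin, M.-J. Lyu, H. Wang and K.-C. Wu, Space-time behavior of the solution to the Boltzmann equation with soft potentials, J. Differential Equations, 322(2022), 180--236.

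\bibitem{LWW} Y.-C. Lin, H. Wang and K.-C. Wu, Quantitative pointwise estimate of the solution of the linearized Boltzmann equation, J. Stat. Phys., 171(2018), 927--964; arXiv:1712.03331.

\bibitem{LWW2} Y.-C. Lin, H. Wang and K.-C. Wu, Space-time structure and particle-fluid duality of solutions for Boltzmann equation with hard potentials, arXiv:2411.11253.

\bibitem{LiuYang} S. Liu and X. Yang, The initial boundary value problem for the Boltzmann equation with soft potential, Arch. Ration. Mech. Anal., 223(2017), 463--541.

\bibitem{LY1} T.-P. Liu and S.-H. Yu, The Green's function and large-time behavior of solutions for the one-dimensional Boltzmann equation, Comm. Pure Appl. Math., 57(2004), 1543--1608.

\bibitem{LY2} T.-P. Liu and S.-H. Yu, Green's function of Boltzmann equation, 3-D waves, Bull. Inst. Math. Acad. Sin. (N.S.), 1(2006), 1--78.

\bibitem{MN} C. Mouhot and L. Neumann, Quantitative perturbative study of convergence to equilibrium for collisional kinetic models in the torus, Nonlinearity, 19(2006), 969--998.

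\bibitem{SG} R.M. Strain and Y. Guo, Exponential decay for soft potentials near Maxwellian, Arch. Ration. Mech. Anal., 187(2008), 287--339.

\bibitem{Vidav} I. Vidav, Spectra of perturbed semigroups with applications to transport theory, J. Math. Anal. Appl., 30(1970), 264--279.

\bibitem{Villani} C. Villani, Hypocoercivity, Mem. Amer. Math. Soc., 202(2009), no. 950.

\bibitem{WW} H. Wang and K.-C. Wu, Solving linearized Landau equation pointwisely, arXiv:1709.00839.

\end{thebibliography}
\end{document}
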